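\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rd}{\mathcal{R}}

\begin{document}
\title{Gordian families of unknots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every sufficiently large $L$ the space of thick unknots of length $L$ is not homotopy equivalent to the space of round circles. Its total Betti number over a suitable prime field is at least $e^{c\sqrt L}$. The proof produces rotationally symmetric unknots that cannot be untangled symmetrically, even with $25\%$ more rope. It also gives infinitely many ropelength-critical unknots.
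\end{abstract}

\maketitle

\section{Introduction}

Call a knot \emph{thick} if its reach is at least one, so that it is the core of a rope of radius one. Consider a family of thick unknots of length $L$, parametrized by a disk $D^d$ and consisting of round circles over $\partial D^d$. The family is \emph{gordian} if no deformation that fixes the boundary and maintains length and thickness turns it into a family of round circles. The case $d=0$ is a \emph{gordian unknot}. We show that gordian families exist. More precisely, for every large $L$ the \v{C}ech cohomology of the space of thick unknots of length $L$, over a suitable prime field, has total dimension at least $e^{c\sqrt L}$ (Theorem~\ref{main}).

Without thickness there are no such families. By Hatcher's theorem \cite{H}, the smooth unknots have the homotopy type of the round circles. Brendle and Hatcher proved the analogous statement for unlinks \cite{BH}.

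Thickness is known to obstruct the isotopy of links. Coward and Hass found a split link that cannot be split physically \cite{CH}, and Kusner and Kusner found a gordian pair of links \cite{KK}. Bauermeister constructed a gordian split link whose components may trade length \cite{Ba}. Ayala and Hass constructed gordian unlinks with $k\ge2$ components \cite{AH}. They concluded that the theorem of Brendle and Hatcher fails for thick unlinks when $k\geq 2$, and left the case $k=1$ open. Their argument fixes the length of one tight component, and a single loop has no such component. For a single loop there are the candidates of \cite{FHW,PPS} and Nabutovsky's theorem in high dimensions \cite{N}. Ayala states that gordian unknots exist in a different model, where the radius of the rope is smaller than its least permitted radius of curvature \cite{A}. Recent work treats the standard model as open \cite{O}.

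We show that the theorems of Hatcher and of Brendle and Hatcher fail for thick curves for every $k\ge1$, even when only the total length is prescribed (Corollary~\ref{unlinks}). Symmetry takes the place of the tight component. Suppose a thick knot is invariant under a rotation of order $p$, and project it to a half-plane along the circles about the axis. A double point puts $2p$ strands on one of these circles, which needs a circumference of about $4p$. A triple point needs about $6p$. Our unknots wind many times around the axis and back, so they are too short to reach circles of the larger size. Their projections therefore never acquire triple points during a symmetric isotopy, and this keeps them tangled (Theorem~\ref{symmetric}). Smith theory converts the resulting components of the space of symmetric thick unknots into cohomology of the space of all thick unknots.

Plane curves without triple points are the doodles of Fenn and Taylor \cite{FT} and Khovanov \cite{Kh}, and our basic pattern is the Borromean doodle. Labeling crossings by winding numbers goes back to Fiedler \cite{Fi}. Related ways of reading a word in a group from a diagram appear in \cite{BFKK,M}. The open and closed argument that preserves our invariant is modeled on that of \cite{AH}.

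There is a consequence for ropelength. Cantarella, Ellis, Fu and Mastin proved a principle of symmetric criticality and asked whether it can produce a critical unknot other than the round circle \cite{CEFM}. The difficulty is that the space of symmetric unknots is connected \cite{FL}. We show that its thick part of bounded length can be disconnected, and obtain at least $\frac14e^{c\sqrt L}$ critical unknots of length at most $L$ (Corollary~\ref{critical}).

Our method does not determine the dimension $d$ of the gordian families. In particular, we do not prove that a single gordian unknot exists.

\section{Preliminaries}

Knots are parametrized at constant speed by $\R/\Z$, and spaces of knots carry the $C^1$ topology. Thickness means reach. A chord is \emph{doubly critical} if it is perpendicular to the knot at both ends. The following facts are contained in Lemmas 1--6 of \cite{CKS}.

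\begin{lemma}\label{cks}
\begin{enumerate}
\item The thickness of a $C^1$ knot is the smaller of its infimal radius of curvature and half the infimal length of a doubly critical chord. A thick knot is $C^{1,1}$, with curvature at most one.
\item Two points of a thick knot at distance $d<2$ are joined by an arc of the knot of length at most $\pi d/2<\pi$.
\item If thick knots of bounded length converge uniformly, then they converge in $C^1$ to a thick knot, which is isotopic to all but finitely many of them.
\end{enumerate}
\end{lemma}

Let $\U_L$ be the space of thick unknots with length at most $L$ and centroid at the origin. It is compact, by Lemma~\ref{cks} and the Arzel\`a--Ascoli theorem. Dilation deformation retracts $\U_L$ onto the knots of length exactly $L$, and preserves symmetry and roundness. So it makes no difference whether we fix the length or bound it. Let $\Rd_L\subset\U_L$ be the subspace of round circles, which is homotopy equivalent to $SO(3)$ when $L\ge2\pi$.

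For a prime $p$, write $\check b_p(X)$ and $b_p(X)$ for the total dimensions of the \v{C}ech and singular cohomology of $X$ with coefficients in $\F_p$. These may be infinite. For $\Rd_L$ both are at most $4$. We use the Smith inequality in the following form \cite[Theorem III.7.9]{Br}. It holds for paracompact finitistic spaces, and compact Hausdorff spaces of any dimension are among these.

\begin{lemma}\label{smith}
Let $p$ be prime. If $\Z/p$ acts on a compact Hausdorff space $X$ with fixed set $F$, then $\check b_p(F)\le\check b_p(X)$.
\end{lemma}

The next lemma will let us pass from \v{C}ech to singular cohomology.

\begin{lemma}\label{nerve}
If $L<L'$, the inclusion $\U_L\to\U_{L'}$ factors up to homotopy through a finite simplicial complex.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ with $L\le(1-\epsilon)L'$. Let $\eta$ be a convex combination of knots in $\U_L$, all within $C^1$ distance $\delta$ of one knot $\gamma\in\U_L$. We claim that for small $\delta$, depending only on $L$ and $\epsilon$, the curve $\eta$ is embedded with thickness at least $1-\epsilon$.

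If $\ell\geq 2\pi$ is the length of $\gamma$, then $|\eta'|\ge\ell-\delta$, and $|\eta''|\le(\ell+\delta)^2$ almost everywhere. So $\eta$ has curvature at most $1/(1-\epsilon)$ when $\delta$ is small. The ends of a doubly critical chord of $\eta$ are then a definite distance apart in $\R/\Z$; here a double point counts as a chord of length zero. Suppose such chords of length less than $2(1-\epsilon)$ occurred for a sequence $\delta\to0$. A subsequence would converge to a doubly critical chord of length less than two on a knot in $\U_L$, contradicting Lemma~\ref{cks}. This proves the claim.

The claim applies along the segment from $\gamma$ to $\eta$, so $\eta$ is unknotted. Its length is at most $L$. Reparametrize $\eta$ at constant speed from the same basepoint, move its centroid to the origin, and dilate by $1/(1-\epsilon)$. Call the result $\nu(\eta)\in\U_{L'}$.

Cover $\U_L$ by finitely many open balls of radius $\delta$, with centers $\gamma_i$. Let $Q$ be the nerve and let $\{\phi_i\}$ be a subordinate partition of unity. Map $\U_L$ to $Q$ by $\gamma\mapsto(\phi_i(\gamma))$, and map $Q$ to $\U_{L'}$ by $(\lambda_i)\mapsto\nu(\sum\lambda_i\gamma_i)$. A straight-line homotopy inside $\nu$, followed by a dilation, takes the composite to the inclusion.
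\end{proof}

We now introduce the symmetry. Fix an integer $p\ge3$, put $\tau=1/p$, and let $\rho$ be rotation by $2\pi/p$ about the $z$-axis. The group $\Z/p$ acts on $\U_L$, with generator $\gamma\mapsto\rho^{-1}\gamma(\,\cdot+\tau)$. The fixed points are the \emph{symmetric} knots, which satisfy
\[
\gamma(t+\tau)=\rho\gamma(t).
\]
A symmetric knot is embedded and so misses the axis. Using cylindrical coordinates $(r,\theta,z)$, describe it by the continuous functions
\[
x(t)=(z(t),r(t)),\qquad h(t)=\frac{p}{2\pi}\,\theta(t),\qquad t\in\R .
\]
We call $x$ the \emph{projection} and $h$ the \emph{height}. The projection has period $\tau$. The difference $h(t+\tau)-h(t)$ is an integer, which is locally constant on the space of symmetric knots.

A symmetric thick knot is \emph{narrow} if
\[
h(t+\tau)=h(t)+1,\qquad \operatorname{length}(\gamma)>\pi p,\qquad \max r<3p/\pi .
\]
Narrowness is an open condition on symmetric thick knots. On a narrow knot, both arcs between $\gamma(t)$ and $\gamma(t+\tau)$ are longer than $\pi$. Lemma~\ref{cks}(2) gives $2r\sin(\pi/p)\ge2$, so
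\begin{equation}\label{rmin}
r>p/\pi .
\end{equation}
Hence $h$ varies by less than $2$ along any arc of length less than $\pi$.

A \emph{crossing} of a narrow knot is a pair $(s,t)$ with $s<t<s+\tau$ and $x(s)=x(t)$. The number $h(t)-h(s)$ is then not an integer, since otherwise $\gamma(t)$ would be one of the points $\gamma(s+n\tau)$. Its integer part is the \emph{level} of the crossing. For $m\ge4$, let $S_m\subset\R/\tau\Z$ be the set of $s$ that occur in a crossing $(s,t)$ of level $m$.

The difference $h(t)-h(s)$ is bounded on the strip $s\le t\le s+\tau$, and equals $0$ and $1$ on its two edges. So each $S_m$ is compact, and only finitely many are non-empty. None of them contains a point where the periodic function $h(s)-ps$ attains its maximum, since from such a point $h(t)-h(s)\le1$.

\begin{lemma}\label{triple}
For a narrow knot, the sets $S_m$, $m\ge4$, are pairwise disjoint.
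\end{lemma}

\begin{proof}
Suppose that $(s,t)$ and $(s,t')$ are crossings of levels $m,m'\ge4$, with $t<t'$. We show that $m=m'$.

The set $T=\{s,t,t'\}+\tau\Z$ maps to $3p$ distinct points on one circle about the axis, of radius less than $3p/\pi$. Some two points that are consecutive on this circle subtend an angle of at most $2\pi/3p$. Their distance is less than two, so they are joined by an arc $\gamma([u,v])$ of length less than $\pi$, with $u,v\in T$. The height varies by less than $2$ on $[u,v]$.

The set $T$ divides $\R$ into translates of $[s,t]$, $[t,t']$ and $[t',s+\tau]$. The height changes by more than $3$ across the first and the last of these. So $[u,v]$ is a translate of $[t,t']$, and by symmetry we may take it to be $[t,t']$.

Now $h(t')-h(t)$ is congruent modulo $p$ to $p/2\pi$ times the signed angle between the two consecutive points. These two numbers have absolute values less than $2$ and at most $1/3$, so they are equal. If an integer $n$ lay between $h(t)-h(s)$ and $h(t')-h(s)$, the point $\rho^n\gamma(s)$ would lie on the circle between the two consecutive points. There is thus no such integer, and $m=m'$.
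\end{proof}

This lemma lets us read a word from a narrow knot. Choose finitely many points outside $\bigcup S_m$ that cut $\R/\tau\Z$ into arcs $I_1,\dots,I_n$, in cyclic order, each meeting at most one $S_m$. For such an arc $I$, lifted to $\R$, and for $m\ge4$, consider the bounded open set
\[
\{(s,t): s\in\operatorname{int}I,\ \ s<t<s+\tau,\ \ m<h(t)-h(s)<m+1\}.
\]
The map $(s,t)\mapsto x(t)-x(s)$ does not vanish on its boundary. Let $\deg_m(I)$ be the Brouwer degree of this map at $0$. For transverse crossings it is the signed count of those of level $m$ with $s\in I$. It vanishes unless $I$ meets $S_m$.

In the free group on generators $a_4,a_5,\dots$, define $w(\gamma)$ to be the conjugacy class of
\[
\prod_{i=1}^n\ \prod_{m\ge4}a_m^{\deg_m(I_i)} .
\]
Each inner product has at most one non-trivial factor.

\begin{lemma}\label{word}
The class $w(\gamma)$ does not depend on the subdivision, and is locally constant on the space of narrow knots.
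\end{lemma}

\begin{proof}
Degree is additive, so adding a subdivision point outside $\bigcup S_m$ does not change $w(\gamma)$. Any two subdivisions have a common refinement.

Let $\gamma'$ be a narrow knot close to $\gamma$. By compactness, and because the height difference at a crossing is never an integer, every crossing of $\gamma'$ of level $m\ge4$ is close to a crossing of $\gamma$ of the same level. So a subdivision for $\gamma$ also serves for $\gamma'$. The degrees agree by excision and homotopy invariance.
\end{proof}

A crossing of high level holds the whole knot near the axis.

\begin{lemma}\label{radius}
If a narrow knot of length $\ell$ has a crossing of level at least $N\ge4$, then
\[
\ell>2(2N-1)p\qquad\text{and}\qquad \max r\le\frac{\ell}{2\pi(2N-1)}+\frac{\ell}{2p}.
\]
\end{lemma}

\begin{proof}
Let $(s,t)$ be the crossing. The height rises by more than $N$ on $[s,t]$ and falls by more than $N-1$ on $[t,s+\tau]$. This happens in each of the $p$ periods, so the total variation of $\theta$ exceeds $2\pi(2N-1)$. Therefore $\ell>2\pi(2N-1)\min r$, and \eqref{rmin} gives the first inequality. The function $r$ repeats after arclength $\ell/p$, so $\max r-\min r\le\ell/2p$. This gives the second.
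\end{proof}

\section{Symmetric Gordian Unknots}

We construct a symmetric unknot $K(\mathbf k)$ for each sequence $\mathbf k=(k_1,\dots,k_j)$ with entries in $\{1,2\}$. It also depends on a large integer $N$ and on $p\ge1000N$. We first give its projection, in a plane with coordinates $(x_1,x_2)$, and its height $h$.

The middle of the projection is a row of $j$ \emph{tiles}, one of which is shown in Figure~\ref{tile}. A tile occupies $-4\le x_1\le4$ and contains two strands. The lower strand runs from left to right along $x_2=0$, at height $0$. The upper strand runs from right to left along $x_2=3$, making detours around two \emph{lobes}. The lobe $\Delta_1$ is the disk of radius $2$ about $(-1,0)$, joined to the line $x_2=3$ by a thin vertical stalk along $x_1=-2$. The lobe $\Delta_2$ is its mirror image in the $x_2$-axis. All corners are smoothed. There are six double points, at $(\pm1,0)$, $(\pm3,0)$ and $(0,\pm\sqrt3)$.

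\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.85]
\draw[thick,->] (-4,0)--(4,0) node[right]{lower};
\draw[thick,red,->] (4,3) node[right,black]{upper} --(2.15,3)--(2.15,1.636)
 arc[start angle=54.9,end angle=-295.15,radius=2] --(1.85,3)--(-1.85,3)--(-1.85,1.810)
 arc[start angle=115.15,end angle=-234.9,radius=2] --(-2.15,3)--(-4,3);
\foreach \a in {-3,-1,1,3} \fill (\a,0) circle (2.2pt);
\node at (-2,-.8) {$\Delta_1$};
\node at (2,-.8) {$\Delta_2$};
\end{tikzpicture}
\caption{The projection of a tile of type $k$. From left to right, the marked crossings have levels $N$, $N+k$, $N$, $N+k$.}
\label{tile}
\end{figure}

Choose smooth functions $f_1:\Delta_1\to[\frac14,\frac12]$ and $f_2:\Delta_2\to[\frac12,\frac34]$ as follows. Each $f_i$ equals $\frac12$ on its stalk and near the two points where $\partial\Delta_i$ meets the lower strand. Outside small neighborhoods of these places, $f_1=\frac14$ and $f_2=\frac34$. The neighborhoods for $f_1$ and $f_2$ are disjoint and miss $(0,\pm\sqrt3)$. Thus $f_1<f_2$ on $\Delta_1\cap\Delta_2$.

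In a tile of \emph{type} $k\in\{1,2\}$, the upper strand has height $N+f_1$ around $\Delta_1$, height $N+k+f_2$ around $\Delta_2$, and height $N+\frac12$ near both ends of the tile. Interpolate smoothly along $x_2=3$. Near each double point the two heights are constant and differ by an element of $\frac12+\Z$. Apart from the additive constant $N$, there are just two tiles.

Line up tiles of types $k_1,\dots,k_j$ from left to right, and dilate the plane by a large constant $\Lambda$. Set
\[
P=4.1,\qquad H=Ph .
\]
Extend both strands to the right and to the left by straight segments, the four \emph{ramps}, each of length
\[
D=\frac{P(N+\frac12)}{2\sqrt3}+10\Lambda .
\]
Close up each end by a smooth U-turn of fixed shape, also dilated by $\Lambda$, on which the height is constant. Following the curve, let $h$ rise by $\frac12(N+\frac12)$ on each of the right ramps and fall by $\frac12(N-\frac12)$ on each of the left ramps. The ramps are long enough to do this smoothly with
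\[
|dH/du|\le\sqrt3,\qquad |d^2H/du^2|\le1/\Lambda,
\]
where $u$ is arclength in the plane. After one circuit the height has increased by $1$.

Repeating the circuit gives an infinite curve $\tilde K$ in the Euclidean space with coordinates $(x_1,x_2,H)$. It is invariant under $H\mapsto H+P$ and lies in the slab $|x_2|\le3\Lambda$. Wrap this slab around the $z$-axis by
\begin{equation}\label{wrap}
z=x_1,\qquad r=R+x_2,\qquad \theta=H/R,\qquad\text{where } R=Pp/2\pi .
\end{equation}
The image of $\tilde K$ is a closed curve with height $h$. Translating its centroid along the axis to the origin gives $K(\mathbf k)$.

\begin{lemma}\label{example}
There are constants $\Lambda$, $N_0$ and $c_0>0$ with the following property. If $N\ge N_0$, $p\ge1000N$ and $1\le j\le c_0N$, then $K(\mathbf k)$ is a narrow thick unknot of length at most $9.5Np$, and
\begin{equation}\label{wk}
w(K(\mathbf k))=\prod_{i=1}^j a_N^{-1}\,a_{N+k_i}^{-1}\,a_N\,a_{N+k_i}.
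\end{equation}
\end{lemma}

\begin{proof}
We begin with thickness. The projection is assembled from finitely many shapes and from straight segments, and its double points are transverse. So we can fix $\Lambda$, independently of $N$ and $\mathbf k$, so large that $\tilde K$ has curvature at most $1/20$, that $|dH/du|\le\sqrt3$ everywhere, and that the following holds. If two points of the projection are at distance less than $2.04$, then either
\begin{enumerate}
\item[(a)] they lie on the two branches through a double point, where the heights are constant, or
\item[(b)] they are joined by an arc of the projection of length $\delta<2.05$, and their distance is at least $0.999\,\delta$.
\end{enumerate}

Consider two points of $\tilde K$ at distance less than $2.04$. In case (a) their $H$ coordinates would differ by at least $P/2=2.05$, so case (b) holds. The second point is obtained from the first by following the short arc and then translating by $nP$, for some integer $n$. If $n\ne0$, the distance between the points is at least
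\[
0.999\,\sqrt{\delta^2+\max(0,P-\sqrt3\,\delta)^2}\ \ge\ 0.999\,P/2\ >\ 2.04 .
\]
So $n=0$, and the points are joined by an arc of $\tilde K$ of length at most $2\delta<5$.

On the slab $|x_2|\le3\Lambda$, the map \eqref{wrap} changes lengths by a factor between $1-3\Lambda/R$ and $1+3\Lambda/R$, and its second derivatives are $O(1/R)$. Since $R>600N$, for large $N_0$ the curve $K(\mathbf k)$ has curvature at most $1/10$. Moreover, two of its points at distance less than $2.01$ have preimages on $\tilde K$ at distance less than $2.04$. They are therefore joined by an arc of length less than $6$, along which the tangent turns by less than $\pi/2$. The chord of such an arc is non-zero and is not perpendicular to the curve. So $K(\mathbf k)$ is embedded, and it is thick by Lemma~\ref{cks}(1).

Next we bound the length. The four ramps contribute at most $8D$ to one period of $\tilde K$, and $4P/\sqrt3<9.47$. So a period has length at most $9.47N+C(j+1)$, for a constant $C$. This is at most $9.48N$ if $c_0=1/(200C)$ and $N_0$ is large. After wrapping, the $p$ periods have total length at most $9.5Np$. The length exceeds $\pi p$, and $r\le R+3\Lambda<3p/\pi$, so the knot is narrow.

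To see that it is unknotted, work in $\R^2\times(\R/\Z)$, with the height taken modulo $1$. In each tile the graphs of $f_1$ and $f_2$ are disks. They are disjoint from each other because $f_1<f_2$ on the overlap, and from the lower strand because $0<f_i<1$. Pushing the upper strand across these disks removes the lobes. This isotopy lifts to a symmetric isotopy in $\R^3$, after which one period of the projection is a simple closed curve. We may then deform the height linearly to $h(t)=pt$ without creating an intersection. The result goes once around the axis with $\theta$ increasing, so it is unknotted.

Finally we compute the word. The double points $(0,\pm\sqrt3)$ give crossings whose height differences are $-k-\frac12$ and $k+\frac32$, according to the order of the two branches. These have level less than $4$. The other double points give crossings of negative level when $s$ is on the upper strand. When $s$ is on the lower strand, a tile of type $k$ gives crossings of levels $N$, $N+k$, $N$, $N+k$, in this order. The upper strand moves in the direction of increasing $x_2$ at the first two and of decreasing $x_2$ at the last two. So their signs are $-,-,+,+$, which proves \eqref{wk}.
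\end{proof}

\begin{theorem}\label{symmetric}
There are constants $c>0$ and $L_0$ such that for every $L\ge L_0$ there is a prime $p$ with the following property. The fixed set of $\Z/p$ in $\U_{5L/4}$ contains at least $e^{c\sqrt L}$ pairwise disjoint subsets that are open and closed in it. Each contains a knot of length $L$, and none contains a round circle.

In particular there are at least $e^{c\sqrt L}$ symmetric thick unknots of length $L$ such that no isotopy through symmetric thick knots of length at most $5L/4$ carries one of them to another, or to a round circle.
\end{theorem}

\begin{proof}
By Bertrand's postulate, for large $L$ there is a prime $p$ with $11\sqrt L\le p\le23\sqrt L$. Let $N=\lfloor L/(9.5p)\rfloor$. For large $L$ we have $N\ge\sqrt L/220\ge\max(N_0,500)$, and
\[
p\ge1000N,\qquad 9.5Np\le L,\qquad \tfrac54L<11.875\,(N+1)p\le11.9Np .
\]

Let $j=\lfloor c_0N\rfloor$. The words \eqref{wk} are cyclically reduced, so two of them are conjugate only if their sequences differ by a cyclic shift. They therefore represent at least $2^j/j\ge e^{c\sqrt L}$ conjugacy classes, for a suitable $c>0$. For each such class $w$, let $\C_w$ be the set of narrow knots $\gamma\in\U_{5L/4}$ with $w(\gamma)=w$. These sets are pairwise disjoint. They are open in the fixed set by Lemma~\ref{word}, and each meets $\U_L$ by Lemma~\ref{example}.

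We show that $\C_w$ is closed. Every word representing $w$ involves $a_N$, so every $\gamma\in\C_w$ has a crossing of level $N$. In particular $\gamma$ is not a round circle. Lemma~\ref{radius} shows that its length exceeds $2(2N-1)p>4p$ and that
\[
\max r\le\frac{11.9N}{2N-1}\cdot\frac{p}{2\pi}+5.95N\le0.948\,p+0.006\,p=0.954\,p .
\]
Since $4>\pi$ and $0.954<3/\pi$, any limit of knots in $\C_w$ is again narrow. By Lemma~\ref{word} the limit lies in $\C_w$.

A path of symmetric thick knots that starts in $\C_w$ therefore stays in $\C_w$ as long as the length is at most $5L/4$. Dilating a knot of $\C_w\cap\U_L$ to length $L$ is such a path, so $\C_w$ contains a knot of length $L$.
\end{proof}

\section{Gordian Families}

We now drop the symmetry. Enlarge $L_0$ so that $e^{c\sqrt{L_0}}>8$.

\begin{theorem}\label{main}
\begin{enumerate}
\item For every $L\ge L_0$ there is a prime $p$ with $\check b_p(\U_L)\ge e^{c\sqrt L}$. Hence the space of thick unknots of length $L$ is not homotopy equivalent to the space of round circles.
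\item For all but countably many $L\ge L_0$ there is a prime $p$ with $b_p(\U_L)\ge\frac12e^{c\sqrt L}$, and there is a gordian family of unknots of length $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $p$ as in Theorem~\ref{symmetric}, and let $F$ be the fixed set of $\Z/p$ in $\U_L$. The sets $\C_w\cap\U_L$ are non-empty, disjoint, and open and closed in $F$. Their characteristic functions are linearly independent in $\check H^0(F;\F_p)$. Since $\U_L$ is compact, Lemma~\ref{smith} gives
\[
\check b_p(\U_L)\ge\check b_p(F)\ge e^{c\sqrt L}>4 .
\]
\v{C}ech cohomology is a homotopy invariant, so this proves (1).

For (2), fix $L\ge L_0$ and choose a subspace of $\check H^*(\U_L;\F_p)$ of finite dimension $n\ge e^{c\sqrt L}$. The compact space $\U_L$ is the intersection of the compact spaces $\U_{L'}$ with $L'>L$. By continuity of \v{C}ech cohomology, for some $L'>L$ there is an $n$-dimensional subspace $V\subset\check H^*(\U_{L'};\F_p)$ that restricts injectively to $\U_L$. We may assume that $e^{c\sqrt{L'}}\le2e^{c\sqrt L}$.

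Let $L<L_1<L'$. By Lemma~\ref{nerve}, the inclusion $\U_L\to\U_{L_1}$ factors up to homotopy through a finite complex $Q$. So $V$ pulls back injectively to $Q$. The natural map from \v{C}ech to singular cohomology is an isomorphism for $Q$, so $V$ also maps injectively to the singular cohomology of $\U_{L_1}$. Thus
\[
b_p(\U_{L_1})\ge n\ge\tfrac12e^{c\sqrt{L_1}} .
\]
Call a length \emph{exceptional} if this bound fails for every prime. We have shown that each $L\ge L_0$ is the left endpoint of an open interval containing no exceptional length. The intervals belonging to distinct exceptional lengths are disjoint, so there are only countably many.

If $L$ is not exceptional, then $b_p(\U_L)>4\ge b_p(\Rd_L)$ for some $p$. So the inclusion $\Rd_L\to\U_L$ is not a weak homotopy equivalence. For some $d\ge0$ there is then a map $(D^d,\partial D^d)\to(\U_L,\Rd_L)$ that is not homotopic into $\Rd_L$ relative to the boundary. After dilating its members to length $L$, this is a gordian family.
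\end{proof}

The result extends to unlinks whose components are free to trade length.

\begin{corollary}\label{unlinks}
For each $k\ge1$ and every sufficiently large $L$, the space of thick $k$-component unlinks of total length $L$ is not homotopy equivalent to the space of configurations of $k$ unlinked round circles.
\end{corollary}

\begin{proof}
By dilation we may replace ``total length $L$'' by ``total length at most $L$''. Let $L'=L-2\pi(k-1)$. Each component has length at least $2\pi$, so taking the first component and centering it defines a map to $\U_{L'}$. Adding $k-1$ fixed unit circles, far from the origin and from each other, gives a section of this map. Hence the space of thick unlinks has $\check b_p\ge e^{c\sqrt{L'}}$ for some prime $p$.

The space of round unlinks is semialgebraic, so it has the homotopy type of a finite complex. Its total Betti number is bounded independently of $p$ and $L$.
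\end{proof}

A knot is \emph{ropelength-critical} if every variation that decreases its length to first order also decreases its thickness to first order \cite{CFKS}. We use the following form of symmetric criticality \cite[Section 3.2]{CEFM}. If $G\subset O(3)$ is finite, a thick knot that locally minimizes length among $G$-invariant thick knots is ropelength-critical.

\begin{corollary}\label{critical}
For every $L\ge L_0$ there are at least $\frac14e^{c\sqrt L}$ pairwise non-congruent ropelength-critical unknots of thickness one and length at most $L$, none of them round.
\end{corollary}

\begin{proof}
Each $\C_w$ is compact, so it contains a shortest knot $\gamma_w$, of length at most $L$. Since $\C_w$ is open in the fixed set, $\gamma_w$ locally minimizes length among $\rho$-invariant thick knots. Its thickness is one, since otherwise it could be shrunk. So it is ropelength-critical, and it is not round.

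Any $p$ points equally spaced along $\gamma_w$ form a regular polygon whose axis is the $z$-axis. A congruence between two of these knots therefore preserves the axis, as well as the origin. The group of such isometries has four components, and rotations about the axis do not change the word. So each congruence class contains $\gamma_w$ for at most four classes $w$.
\end{proof}

\noindent
{\bf Final Remarks.}
\begin{enumerate}
\item The use of parametrized knots is a convenience. The rotation $\rho$ also acts on the compact space of unparametrized thick unknots. There, a fixed knot that winds once around the axis has a symmetric parametrization, unique up to a shift, and the word does not depend on the shift. So Theorem~\ref{main}(1) holds for that space with the same proof.

\item Our examples use about $4PN/\sqrt3$ units of rope per period, where $P$ must exceed $4$. A triple point requires about $12N$. The factor $5/4$ in Theorem~\ref{symmetric} comes from the ratio of these numbers, and we do not claim that it is optimal.

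\item An isotopy without symmetry may work on the $p$ periods of $K(\mathbf k)$ one at a time, and our argument does not prevent it from untangling the knot. Likewise, the knots of Corollary~\ref{critical} may be saddle points of ropelength. Whether the cohomology in Theorem~\ref{main} can be found in degree zero, which would give a gordian unknot, is a question we leave open.
\end{enumerate}

\end{document}
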